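\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\oP}{\mathscr P}
\newcommand{\oQ}{\mathscr Q}
\newcommand{\ve}{\varepsilon}
\newcommand{\dm}{\mathbin{\diamond}}
\newcommand{\dgProj}{\mathbf{dgProj}}

\title{Conjugation in co-rings and strongly homotopy morphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hess and Scott proved that the two-sided Koszul resolution of a Koszul operad $\oP$ is a $\oP$-co-ring, whose Kleisli category is the category of $\oP$-algebras and strongly homotopy morphisms. We give a short proof. Once an odd parameter of square zero is adjoined to the ground ring, the twisting part of the Koszul differential becomes an inner automorphism of a co-ring, and both assertions become elementary properties of conjugation. The argument applies to every twisting morphism over every commutative ring, and it does not use the bar--cobar adjunction.
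\end{abstract}

\section{Introduction}

A strongly homotopy (SH) morphism between two associative chain algebras is a map of differential graded (DG) coalgebras between their bar constructions \cite{GM}. The same definition makes sense for algebras over a Koszul operad $\oP$, whose bar constructions are coalgebras over the dual cooperad $\oP^\perp$. Hess and Scott \cite{HS} showed that these morphisms, together with their composition, are governed by a single \emph{$\oP$-co-ring}, that is, by a comonoid in the category of $\oP$-bimodules under $\circ_{\oP}$.

Our purpose is to give a simpler proof of their theorem. Fix a commutative ring $R$, and write $\dgProj$ for the category of complexes of finitely generated projective $R$-modules.

\begin{thm}[{\cite[Theorem 1.1]{HS}}]\label{thm:koszul}
If $\oP$ is a Koszul operad in $\dgProj$, then its two-sided Koszul resolution $K(\oP)$ carries a natural $\oP$-co-ring structure. The Kleisli category of the comonad $K(\oP)\circ_{\oP}-$ on $\oP$-algebras is isomorphic to the category of $\oP$-algebras and SH morphisms. The isomorphism is the identity on objects, and so restricts to the algebras in $\dgProj$.
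\end{thm}

We prove this for an arbitrary twisting morphism, with no hypothesis of Koszulness, projectivity or finiteness (Theorem~\ref{thm:main}). The companion results of \cite{HS} for $\oP_\infty$-algebras and for coalgebras follow (Corollaries~\ref{cor:infty} and~\ref{cor:dual}).

The idea is as follows. If differentials are ignored, the theorem reduces to the universal properties of free modules and cofree comodules. To restore the differentials, we adjoin a parameter $e$ of degree $1$ with $e^2=0$, and replace each differential $d$ by the automorphism $1+ed$. The twisting morphism then becomes an invertible element $u$ of the convolution monoid of the co-ring. \emph{The bar differential is twisted by $u$, and the Koszul differential by conjugation with $u$.} Conjugation respects comultiplication, which gives the first assertion. A morphism is fixed by conjugation with $u$ exactly when it commutes with $u$, which gives the second.

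Section~\ref{sec:conj} contains two lemmas valid in any monoidal category. In Section~\ref{sec:sym} we recall the twisted differentials and rewrite them as automorphisms. The theorems are deduced in Section~\ref{sec:sh}.

\subsection{Comparison to other approaches}

Co-rings were first used to describe SH morphisms by Hess, Parent and Scott \cite{HPS}, for the associative operad. The proof of Theorem~\ref{thm:koszul} in \cite{HS} develops the theory of twisting structures, studies the compatibility of relative composition products with cotensor products, and constructs a twisting structure by calculations with trees. None of this is needed here.

The shortest earlier route that we know passes through the bar--cobar adjunction of Getzler and Jones \cite{GJ}; see \cite[Chapter 11]{LV}, and \cite{Fr09} for the theory over a ring. One constructs the cobar functor $\Omega$ on all coalgebras. An argument with derivations identifies the maps $\Omega X\to A$ with the solutions of a Maurer--Cartan equation, and an argument with coderivations does the same for the maps $X\to BA$. One then identifies $K(\oP)\circ_{\oP}-$ with $\Omega B$ and checks that the comonad structure comes from maps of bimodules. In our proof, Lemma~\ref{lem:conj} takes the place of these steps. We need no cobar functor, no Maurer--Cartan equation and no extension lemma for derivations or coderivations, and there are no signs to check.

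Several ingredients are familiar. Lemma~\ref{lem:free} is the usual free--cofree adjunction, and the formulas for the co-ring structure are those that underlie \cite{HPS,HS}. Turning derivations into automorphisms over the dual numbers is classical; compare Pareigis's description of complexes by a Hopf algebra \cite{Pa}. For associative algebras it is well known that a two-sided twisted differential is a commutator with the twisting cochain; see for instance \cite{He}. The convolution product in \eqref{eq:conv} is the circle product with which Dotsenko, Shadrin and Vallette \cite{DSV} describe gauge actions. What we add is the observation that the operadic Koszul differential is given by an inner automorphism of a co-ring, and that this alone proves the theorem.

\subsection{Notation}

The symbol $\circ$ always denotes a monoidal product, whose associativity and unit isomorphisms are suppressed. Morphisms are composed by juxtaposition, and the name of an object also stands for its identity. Left actions are denoted $\lambda$ and left coactions $\rho$. For a comultiplication $\psi$, we write $\psi^{(n)}$ for the iterate whose target has $n$ factors.

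We abbreviate $X\circ_{\oP}M$ to $X\dm M$. Given a $\oP$-co-ring $(K,\psi,\pi)$, a \emph{Kleisli morphism} from a left module $M$ to a left module $N$ is a map of left modules $F\colon K\dm M\to N$. The identity of $M$ is $\pi\dm M$, and composition is
\[
G*F=G\,(K\dm F)\,(\psi\dm M).
\]

\section{Conjugation in co-rings}\label{sec:conj}

In this section $(\oP,\gamma,\eta)$ is a monoid and $(\oQ,\Delta,\ve)$ is a comonoid in an arbitrary monoidal category.

We use $X\dm M$ only for bimodules that are free as right modules, say $X=Y\circ\oP$. In that case $X\dm M=Y\circ M$, since the defining coequalizer is the image under $Y\circ-$ of the split coequalizer $\oP\circ\oP\circ M\rightrightarrows\oP\circ M\to M$. Every functor preserves split coequalizers. Hence these bimodules form a monoidal category under $\dm$, with unit $\oP$, which acts on left modules.

Let $K=\oP\circ\oQ\circ\oP$, so that $K\dm M=\oP\circ\oQ\circ M$. Each map $t\colon\oQ\to\oP$ extends uniquely to a bimodule map $\widehat t\colon K\to\oP$. Define bimodule maps
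\[
\psi=(\oP\circ\oQ\circ\eta\circ\oQ\circ\oP)(\oP\circ\Delta\circ\oP)\colon K\to K\dm K,
\qquad
\pi=\widehat{\eta\ve}\colon K\to\oP .
\]
For a map of left modules $F\colon K\dm M\to N$, let $\overline F\colon\oQ\circ M\to N$ be its restriction to the generators, and put
\[
\Theta(F)=(\oQ\circ\overline F)(\Delta\circ M)\colon\ \oQ\circ M\to\oQ\circ N .
\]

\begin{lem}\label{lem:free}
The triple $(K,\psi,\pi)$ is a $\oP$-co-ring. The assignment $\Theta$ is a bijection from Kleisli morphisms to comodule maps $\oQ\circ M\to\oQ\circ N$, and it preserves composition and identities.
\end{lem}

\begin{proof}
Both iterates of $\psi$ apply $\Delta^{(3)}$ and insert $\eta$ in the two gaps, so they agree. The counit laws follow from those of $\ve$ and the unit laws of $\eta$.

Since $\oP\circ\oQ\circ M$ is free and $\oQ\circ N$ is cofree, the assignments $F\mapsto\overline F\mapsto\Theta(F)$ are bijections, and $\overline F=(\ve\circ N)\Theta(F)$. The restriction of $G*F$ to the generators is
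$\overline G\,(\oQ\circ\overline F)(\Delta\circ M)=\overline G\,\Theta(F)$,
so $\Theta(G*F)=\Theta(G)\Theta(F)$. The restriction of $\pi\dm M$ is $\ve\circ M$, so $\Theta(\pi\dm M)$ is the identity.
\end{proof}

For $t\colon\oQ\to\oP$, a left module $M$ and a left comodule $X$, define endomorphisms of $\oQ\circ M$ and of $\oP\circ X$ by
\[
r_M(t)=\big(\oQ\circ\lambda(t\circ M)\big)(\Delta\circ M),
\qquad
\ell_X(t)=(\gamma\circ X)\big(\oP\circ(t\circ X)\rho\big).
\]
Substituting the definitions and cancelling $\eta$ by the unit law, we obtain, for $s,t\colon\oQ\to\oP$,
\begin{gather}
(\widehat s\dm\widehat t\,)\psi=\big(\gamma(s\circ t)\Delta\big)^{\wedge},\label{eq:conv}\\
\Theta(\widehat t\dm M)=r_M(t),\qquad
(K\dm\widehat t\,)\psi=\oP\circ r_{\oP}(t),\qquad
(\widehat t\dm K)\psi=\ell_{\oQ}(t)\circ\oP.\label{eq:sides}
\end{gather}

The next lemma holds for any co-ring. It is the heart of the proof.

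\begin{lem}\label{lem:conj}
Let $u,v\colon K\to\oP$ be bimodule maps such that $(u\dm v)\psi=\pi=(v\dm u)\psi$, and set
\[
\theta=(v\dm K\dm u)\psi^{(3)}=(v\dm K)\psi\,(K\dm u)\psi\colon\ K\to K.
\]
\begin{enumerate}
\item We have $(\theta\dm\theta)\psi=\psi\theta$ and $\pi\theta=\pi$.
\item For Kleisli morphisms $F,H$ from $M$ to $N$, we have $H(\theta\dm M)=F$ if and only if $H*u_M=u_N*F$, where $u_M=u\dm M$.
\end{enumerate}
\end{lem}

\begin{proof}
The two expressions for $\theta$ agree by coassociativity. Cancelling the adjacent pair $u,v$ gives
\[
(\theta\dm\theta)\psi=(v\dm K\dm u\dm v\dm K\dm u)\psi^{(6)}=(v\dm K\dm K\dm u)\psi^{(4)}=\psi\theta,
\]
and $\pi\theta=(v\dm u)\psi=\pi$. For the second part, put $v_N=v\dm N$. By hypothesis $u_N$ and $v_N$ are mutually inverse under $*$, and
\[
v_N*H*u_M=(v\dm H)(K\dm K\dm u\dm M)(\psi^{(3)}\dm M)=H(\theta\dm M).\qedhere
\]
\end{proof}

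\section{Symmetric sequences of chain complexes}\label{sec:sym}

\subsection{Twisted differentials}

Complexes of $R$-modules are $\mathbf Z$-graded, with differentials of degree $-1$. From now on $\circ$ is the composition product of symmetric sequences,
\[
X\circ Y=\bigoplus_{k}X(k)\otimes_{\Sigma_k}Y^{\odot k},
\]
where $\odot$ is the graded tensor product. Up to permutations of the inputs, $X\circ Y$ is spanned by tensors $x(y_1,\dots,y_k)$. An operad $\oP$ is a monoid and a cooperad $\oQ$ is a comonoid for $\circ$. Algebras and coalgebras are the left modules and left comodules concentrated in arity $0$.

Given maps $f,f'$ of degree $0$ and $g'$ of degree $-1$, let $f\circ(f';g')$ be the map
\[
x(y_1,\dots,y_k)\longmapsto\sum_{i=1}^k\pm\,(fx)(f'y_1,\dots,g'y_i,\dots,f'y_k),
\]
with the signs of the Koszul rule. Thus the \emph{internal differential} of $X\circ Y$ is $d_X\circ Y+X\circ(Y;d_Y)$. We write $d_0$ for the internal differential of any composite.

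We recall the standard twisted differentials; see \cite[Chapters 6 and 11]{LV} or \cite{Fr04,Fr09}.

\begin{defn}\label{def:twist}
Let $\tau\colon\oQ\to\oP$ be a twisting morphism. For a DG left $\oP$-module $M$ and a DG left $\oQ$-comodule $X$, put
\[
d^r_M=\Big(\oQ\circ\big(\ve\circ M;\,\lambda(\tau\circ M)\big)\Big)(\Delta\circ M),
\qquad
d^\ell_X=(\gamma\circ X)\Big(\oP\circ\big(\eta\circ X;\,(\tau\circ X)\rho\big)\Big).
\]
The \emph{bar construction} and the \emph{two-sided construction} of $\tau$ are
\[
B_\tau M=(\oQ\circ M,\ d_0+d^r_M),
\qquad
K(\tau)=\big(\oP\circ\oQ\circ\oP,\ d_K=d_0+\oP\circ(1;d^r_{\oP})-d^\ell_{\oQ}\circ\oP\big).
\]
An \emph{SH morphism} from $M$ to $N$ is a map of DG comodules $B_\tau M\to B_\tau N$.
\end{defn}

The Maurer--Cartan equation for $\tau$ is what makes these operators square to zero. Our argument never uses this: it needs only that $\tau$ is a map of symmetric sequences of degree $-1$. In particular it also covers the opposite sign convention, which amounts to replacing $\tau$ by $-\tau$.

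\subsection{Differentials as automorphisms}

Let $\Lambda=R[e]/(e^2)$ with $|e|=1$, a graded commutative ring. The functor $\Lambda\otimes_R-$ preserves tensor products and colimits, and therefore composition products. We omit it from the notation. Section~\ref{sec:conj} applies to graded symmetric sequences both over $R$ and over $\Lambda$, compatibly with this extension of scalars.

If $f$ and $g$ are $R$-linear of degrees $0$ and $-1$, then $f+eg$ is a $\Lambda$-linear map of degree $0$. Expanding a tensor product of such maps and using $e^2=0$, we find that
\begin{equation}\label{eq:expand}
(f+eg)\circ(f'+eg')=f\circ f'+e\big(g\circ f'+f\circ(f';g')\big).
\end{equation}
For endomorphisms $d,d'$ of degree $-1$ we have $(1+ed)(1+ed')=1+e(d+d')$, so $1+ed$ is an automorphism. An $R$-linear map of degree $0$ commutes with given differentials $d$ if and only if it commutes with the automorphisms $1+ed$.

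Write $\sigma=1+ed_0$. By \eqref{eq:expand}, $\sigma_{X\circ Y}=\sigma_X\circ\sigma_Y$. The structure maps $\gamma,\eta,\Delta,\ve,\lambda$ are chain maps, so they commute with $\sigma$, as does every map built from them. Now set
\[
t_\pm=\eta\ve\pm e\tau\colon\ \oQ\to\oP,\qquad u=\widehat{t_+},\qquad v=\widehat{t_-}.
\]

\begin{lem}\label{lem:dict}
The maps $u$ and $v$ satisfy the hypothesis of Lemma~\ref{lem:conj}. Moreover,
\[
1+ed_{B_\tau M}=\sigma\,\Theta(u_M)\qquad\text{and}\qquad 1+ed_K=\sigma\theta .
\]
\end{lem}

\begin{proof}
By \eqref{eq:expand} and the unit and counit laws,
\[
\gamma(t_\pm\circ t_\mp)\Delta=\eta\ve\pm e\Big(\gamma(\tau\circ\eta\ve)\Delta-\gamma\big(\eta\ve\circ(\eta\ve;\tau)\big)\Delta\Big)=\eta\ve\pm e(\tau-\tau)=\eta\ve .
\]
The first claim follows by \eqref{eq:conv}. Next, $\lambda(t_+\circ M)=\ve\circ M+e\,\lambda(\tau\circ M)$ and $(t_-\circ X)\rho=\eta\circ X-e\,(\tau\circ X)\rho$. Applying \eqref{eq:expand} to the definitions of $r_M$ and $\ell_X$ therefore gives
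\begin{equation}\label{eq:rl}
r_M(t_+)=1+ed^r_M,\qquad \ell_X(t_-)=1-ed^\ell_X .
\end{equation}
By \eqref{eq:sides}, we conclude that $\Theta(u_M)=1+ed^r_M$ and
\[
\theta=\big(\ell_{\oQ}(t_-)\circ\oP\big)\big(\oP\circ r_{\oP}(t_+)\big)=1+e\big(\oP\circ(1;d^r_{\oP})-d^\ell_{\oQ}\circ\oP\big).
\]
Composing with $\sigma$ adds $d_0$ in each case.
\end{proof}

\section{Categories with morphisms up to strong homotopy}\label{sec:sh}

\subsection{The Kleisli description}

\begin{thm}\label{thm:main}
Let $\tau\colon\oQ\to\oP$ be a twisting morphism over a commutative ring $R$.
\begin{enumerate}
\item The maps $\psi$ and $\pi$ make $K(\tau)$ a DG $\oP$-co-ring, naturally in $(\oQ,\oP,\tau)$.
\item The functor $\Theta$, which is the identity on objects, is an isomorphism from the Kleisli category of $K(\tau)\dm-$ to the category of DG left $\oP$-modules and SH morphisms.
\end{enumerate}
The comonad and the isomorphism restrict to $\oP$-algebras.
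\end{thm}

\begin{proof}
By Lemma~\ref{lem:free}, both statements hold for the underlying graded objects. The differential of $K(\tau)$ corresponds to the automorphism $\sigma\theta$, by Lemma~\ref{lem:dict}. Since $\theta$ is a bimodule map, $K(\tau)$ is a DG bimodule. The differentials induced on the quotients $K\dm K$ of $K\circ K$ and $K\dm M$ of $K\circ M$ correspond to $\sigma(\theta\dm\theta)$ and $\sigma(\theta\dm M)$, respectively.

(1) The maps $\psi$ and $\pi$ commute with $\sigma$. By Lemma~\ref{lem:conj}(1),
\[
\psi\,\sigma\theta=\sigma(\theta\dm\theta)\,\psi\qquad\text{and}\qquad\pi\,\sigma\theta=\sigma\,\pi,
\]
so both are chain maps. They are natural because they are built from the structure maps of $\oP$ and $\oQ$.

(2) Let $F\colon K\dm M\to N$ be a map of graded left modules over $R$. We must show that $F$ is a chain map if and only if $\Theta(F)$ is. Put $H=\sigma^{-1}F\sigma$. Since the structure maps commute with $\sigma$, this is a map of left modules over $\Lambda$, and $\Theta(H)=\sigma^{-1}\Theta(F)\sigma$. Hence
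\begin{align*}
F\text{ is a chain map}
&\iff H(\theta\dm M)=F\\
&\iff H*u_M=u_N*F&&\text{(Lemma~\ref{lem:conj})}\\
&\iff\Theta(F)\,\sigma\Theta(u_M)=\sigma\Theta(u_N)\,\Theta(F)&&\text{(Lemma~\ref{lem:free})}\\
&\iff\Theta(F)\text{ is a chain map}&&\text{(Lemma~\ref{lem:dict}).}
\end{align*}

Finally, if $M$ is concentrated in arity $0$, then so are $\oP\circ\oQ\circ M$ and $\oQ\circ M$.
\end{proof}

\subsection{Koszul operads and $\oP_\infty$-algebras}

\begin{proof}[Proof of Theorem~\ref{thm:koszul}]
Take $\oQ=\oP^\perp$, and let $\kappa\colon\oP^\perp\to\oP$ be the canonical twisting morphism, which projects onto weight one and desuspends. By definition, $K(\kappa)$ is the two-sided Koszul resolution $K(\oP)$, and $B_\kappa$ is the bar construction of $\oP$-algebras. Apply Theorem~\ref{thm:main}.
\end{proof}

\begin{rmk}
In \cite[Section 3.3]{HS}, coalgebras are defined by means of invariants rather than coinvariants, for cooperads with each $\oQ(n)$ projective over $R[\Sigma_n]$, and are then regarded as left comodules. For such cooperads the norm map identifies invariants with coinvariants, so our SH morphisms are the same as theirs.
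\end{rmk}

\begin{rmk}
The algebra $K(\oP)\dm A=\oP\circ\oP^\perp\circ A$ need not be of finite type when $A$ is: take $\oP$ to be the associative operad and $A=R$ in degree $0$. In general, therefore, the Kleisli category of algebras in $\dgProj$ means the full subcategory on these objects.

Under the usual hypotheses the comonad itself restricts. Suppose that $\oP$ and $\oP^\perp$ vanish in arity $0$ and in negative degrees, and that in arity $n$ they are degreewise finitely generated and projective over $R[\Sigma_n]$. Let $X$ be either of them, and let $V\in\dgProj$ be positively graded. Then $X(n)\otimes_{\Sigma_n}V^{\otimes n}$ vanishes below degree $n$, and in each degree it is a summand of a finite sum of components of $V^{\otimes n}$. So $X\circ V$ is positively graded and lies in $\dgProj$. Applying this twice shows that $K(\oP)\dm-$ preserves the positively graded algebras in $\dgProj$.
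\end{rmk}

A \emph{$\oP_\infty$-algebra} is an algebra over the operadic cobar construction $\mathbf\Omega\oP^\perp$. SH morphisms of $\oP_\infty$-algebras are defined using $B_\iota$, where $\iota\colon\oP^\perp\to\mathbf\Omega\oP^\perp$ is the universal twisting morphism. Theorem~\ref{thm:main} for $\tau=\iota$ reads as follows.

\begin{cor}[{\cite[Theorem 1.2]{HS}}]\label{cor:infty}
The bimodule $K(\iota)$ is naturally an $\mathbf\Omega\oP^\perp$-co-ring, and its Kleisli category of algebras is isomorphic to the category of $\oP_\infty$-algebras and SH morphisms.
\end{cor}

For an augmented operad that is not Koszul, one takes $\oQ$ to be the operadic bar construction instead.

\subsection{Coalgebras}

For a DG left $\oQ$-comodule $X$, let $\Omega_\tau X=(\oP\circ X,\ d_0-d^\ell_X)$, and let
\[
T(\tau)=\big(\oQ\circ\oP\circ\oQ,\ d_0+d^r_{\oP}\circ\oQ-\oQ\circ(1;d^\ell_{\oQ})\big).
\]
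A \emph{$\oQ$-ring} is a monoid in bicomodules under the cotensor product $\square_{\oQ}$. The case $\tau=\kappa$ of the next statement is the coalgebra half of \cite[Section 4.1.2]{HS}.

\begin{cor}\label{cor:dual}
The bicomodule $T(\tau)$ is naturally a DG $\oQ$-ring. The Kleisli category of the monad $T(\tau)\,\square_{\oQ}-$ is isomorphic to the category whose objects are the DG left $\oQ$-comodules and whose morphisms are the DG module maps $\Omega_\tau X\to\Omega_\tau Y$. The monad and the isomorphism restrict to $\oQ$-coalgebras.
\end{cor}

\begin{proof}
Apply Section~\ref{sec:conj} in the opposite of the category of graded symmetric sequences, with the same product $\circ$. There $\oQ$ is the monoid and $\oP$ is the comonoid. The product $\dm$ becomes $\square_{\oQ}$, the object $K$ becomes $\oQ\circ\oP\circ\oQ$, and $r$ and $\ell$ are interchanged. The identity $\gamma(t_\pm\circ t_\mp)\Delta=\eta\ve$ is unchanged, so we may take $u=\widehat{t_-}$ and $v=\widehat{t_+}$.

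By \eqref{eq:sides} and \eqref{eq:rl}, $\Theta(u_X)=1-ed^\ell_X$, and $\theta$ is the composite of the commuting automorphisms $r_{\oP}(t_+)\circ\oQ$ and $\oQ\circ\ell_{\oQ}(t_-)$. Thus $\Theta(u_X)\sigma$ and $\theta\sigma$ correspond to the differentials of $\Omega_\tau X$ and $T(\tau)$. This is the dual of Lemma~\ref{lem:dict}, and the proof of Theorem~\ref{thm:main} now applies with all arrows reversed.
\end{proof}

\begin{thebibliography}{10}

\bibitem{DSV} V.~Dotsenko, S.~Shadrin, B.~Vallette, Pre-Lie deformation theory, Mosc. Math. J. 16 (2016) 505--543.

\bibitem{Fr04} B.~Fresse, Koszul duality of operads and homology of partition posets, Contemp. Math. 346, Amer. Math. Soc., 2004, 115--215.

\bibitem{Fr09} B.~Fresse, Operadic cobar constructions, cylinder objects and homotopy morphisms of algebras over operads, Contemp. Math. 504, Amer. Math. Soc., 2009, 125--188.

\bibitem{GJ} E.~Getzler, J.~D.~S.~Jones, Operads, homotopy algebra and iterated integrals for double loop spaces, arXiv:hep-th/9403055.

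\bibitem{GM} V.~K.~A.~M.~Gugenheim, H.~J.~Munkholm, On the extended functoriality of Tor and Cotor, J. Pure Appl. Algebra 4 (1974) 9--29.

\bibitem{He} E.~Herscovich, Hochschild (co)homology and Koszul duality, arXiv:1405.2247.

\bibitem{HPS} K.~Hess, P.-E.~Parent, J.~Scott, Co-rings over operads characterize morphisms, arXiv:math/0505559.

\bibitem{HS} K.~Hess, J.~Scott, Twisting structures and strongly homotopy morphisms, with an appendix by P.-E.~Parent, arXiv:1007.1934. Our numbering follows this version. Published as: Twisting structures and morphisms up to strong homotopy, J. Homotopy Relat. Struct. 15 (2020) 185--222.

\bibitem{LV} J.-L.~Loday, B.~Vallette, Algebraic Operads, Grundlehren Math. Wiss. 346, Springer, 2012.

\bibitem{Pa} B.~Pareigis, A non-commutative non-cocommutative Hopf algebra in ``nature'', J. Algebra 70 (1981) 356--374.

\end{thebibliography}

\end{document}
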